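\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cO}{\mathcal{O}}
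\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bT}{\overline{\cT}}
\newcommand{\bD}{\overline{\DD}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\vp}{\varphi}
\newcommand{\lb}{[\![}
\newcommand{\rbb}{]\!]}
\newcommand{\Lw}{\Lambda_{(\varpi)}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\col}{Col}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
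\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Signed $p$-adic $L$-functions in arbitrary weights]{Signed $p$-adic $L$-functions of congruent modular forms of arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and let $f$ and $g$ be congruent newforms of level prime to $p$, with arbitrary weights, slopes and coefficient fields. We assume only that their residual representation is absolutely irreducible and has no non-scalar endomorphism locally at $p$. We relate the analytic and algebraic signed Iwasawa invariants of $f$ and $g$ by formulae of Greenberg--Vatsal type, in which a new local term at $p$ accounts for the change of weight. We also prove that the signed main conjectures for $f$ and $g$ are equivalent, with no hypothesis on $\mu$-invariants or on the size of the Galois image.
\end{abstract}

\maketitle

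\section{Introduction}

Fix an odd prime $p$ and two newforms $f$ and $g$ with the same mod $p$ Galois representation. When both are ordinary at $p$, Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW} showed that the vanishing of the $\mu$-invariant passes from one form to the other. The $\lambda$-invariants then differ by local terms at the bad primes, independently of the weights. Together with Kato's divisibility \cite{Kato}, this transports the main conjecture from $f$ to $g$, provided that $\mu=0$.

At a non-ordinary prime one works with the signed $p$-adic $L$-functions and Selmer groups of Pollack \cite{Pol}, Kobayashi \cite{Kob}, Sprung \cite{Spr} and Lei--Loeffler--Zerbes \cite{LLZ}. The algebraic invariants of congruent forms were compared by B.~D.~Kim \cite{Kim} and Hatley--Lei \cite{HL}. Corpuz and Lei \cite{CL} compared the analytic invariants and deduced that the signed main conjectures for $f$ and $g$ are equivalent. They assume that $f$ and $g$ have the same weight $k<p$ and that the coefficient field is unramified over $\Qp$. For the main conjecture, they also assume that the analytic and algebraic $\mu$-invariants of both forms vanish. Their formula does not extend as it stands to different weights: Gajek-Leonard \cite{GL} and Gajek-Leonard--Lei \cite{GLL} found that between weights $2$ and $p+1$, one of the $\lambda$-invariants jumps by $p-1$.

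The purpose of this article is to remove all of these restrictions. Let $f$ and $g$ be newforms of weights $k_f,k_g\ge2$, levels $N_f,N_g$ prime to $p$, and arbitrary characters. Let $E/\Qp$ be a sufficiently large finite extension, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. Let $T_f$ and $T_g$ be stable lattices in the Galois representations of $f$ and $g$. We make two assumptions.

\begin{assumption}\label{as:cong}
\textup{(congruence)} Both $T_f/\varpi T_f$ and $T_g/\varpi T_g$ are isomorphic to an absolutely irreducible representation $\rb$ of $G_\QQ$.
\end{assumption}

\begin{assumption}\label{as:schur}
\textup{(scalar endomorphisms)} $\End_{G_{\Qp}}(\rb)=\FF$.
\end{assumption}

Both hold if $f$ and $g$ are congruent and one of them is non-ordinary of weight at most $p+1$, because $\rb|_{G_{\Qp}}$ is then absolutely irreducible \cite[Theorem~2.6]{Edi}. In particular, they hold in the setting of \cite{CL}.

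In arbitrary weight, signed $p$-adic $L$-functions depend on a basis of a Wach module, and the bases for $f$ and $g$ have to be matched. We do this by means of a \emph{sign} $\natural$, which is a line in $\rb$ stable under the Galois group of the unramified quadratic extension $\QQ_{p^2}$ of $\Qp$. There are two signs if $\rb|_{G_{\Qp}}$ is irreducible, and one otherwise. In Section~\ref{sec:signed} we attach to $\natural$ a Coleman map, a function $L_p(f,\natural,\omega^i)$ for each power of the Teichm\"uller character $\omega$, and a rational number $\be_p^\natural(f)$. This number depends only on $T_f|_{G_{\Qp}}$ and $\natural$. For $v\ne p$, let $\be_v(f,\omega^i)$ be the $\lambda$-invariant of the Euler factor of $f$ at $v$, and put
\[
\be^\natural(f,\omega^i)=\be_p^\natural(f)+\sum_{v\mid N_fN_g}\be_v(f,\omega^i).
\]
We define $\be^\natural(g,\omega^i)$ in the same way.

\begin{lthm}[Theorem~\ref{thm:analytic}]\label{thmA}
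Suppose that Assumptions~\ref{as:cong} and \ref{as:schur} hold. Let $\natural$ be a sign and $0\le i\le p-2$. Then $L_p(f,\natural,\omega^i)$ and $L_p(g,\natural,\omega^i)$ lie in $\cO\lb X\rbb$. If one of them has $\mu$-invariant zero, then so does the other, and
\[
\lambda(f,\omega^i)^\natural_\an+\be^\natural(f,\omega^i)=\lambda(g,\omega^i)^\natural_\an+\be^\natural(g,\omega^i).
\]
\end{lthm}

Suppose that $\rb|_{G_{\Qp}}$ is irreducible and $\ord_p(a_p(f))>\lfloor (k_f-2)/(p-1)\rfloor$. The inequality holds for every non-ordinary form of weight at most $p$, and in every weight if $a_p(f)=0$. The two signs then give the usual sharp and flat functions, and
\begin{equation}\label{eq:explicit}
\be_p^\sharp(f)=-\frac{k_f-1}{p+1},\qquad \be_p^\flat(f)=-\frac{p(k_f-1)}{p+1}.
\end{equation}
Thus the signed $\lambda$-invariants of such forms grow linearly with the weight (Corollary~\ref{cor:explicit}). For weights $p+1$ and $2$, the resulting shifts are $0$ and $p-1$, as in \cite{GL,GLL}.

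On the algebraic side, let $\cX^\natural(f)^{\omega^i}$ be the dual signed Selmer group. Let $\xi_{f,\natural}$ generate the characteristic ideal of the cokernel of the Coleman map on the $\omega^i$-component.

\begin{lthm}[Theorem~\ref{thm:algebraic}]\label{thmB}
In the setting of Theorem~\ref{thmA}, if one of $\cX^\natural(f)^{\omega^i}$ and $\cX^\natural(g)^{\omega^i}$ is torsion with $\mu$-invariant zero, then so is the other, and
\[
\lambda(f,\omega^i)^\natural_\alg+\lambda(\xi_{f,\natural})+\be^\natural(f,\omega^i)=\lambda(g,\omega^i)^\natural_\alg+\lambda(\xi_{g,\natural})+\be^\natural(g,\omega^i).
\]
\end{lthm}

Our main result requires nothing of the $\mu$-invariants.

\begin{lthm}[Theorem~\ref{thm:IMC}]\label{thmC}
In the setting of Theorem~\ref{thmA}, the characteristic ideal of $\cX^\natural(f)^{\omega^i}$ contains $L_p(f,\natural,\omega^i)/\xi_{f,\natural}$. Let $\natural$ and $\natural'$ be signs such that $L_p(f,\natural,\omega^i)$ and $L_p(g,\natural',\omega^i)$ are non-zero. Then the signed main conjecture for $\cX^\natural(f)^{\omega^i}$ is equivalent to that for $\cX^{\natural'}(g)^{\omega^i}$. Likewise, the analytic and algebraic $\mu$-invariants agree for $f$ exactly when they agree for $g$.
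\end{lthm}

The corresponding statement for Kato's main conjecture needs no non-vanishing hypothesis and allows $p$ to divide the levels (Corollary~\ref{cor:kato}).

We now outline the proofs. In Section~\ref{sec:kato}, we write the imprimitive zeta element of $f$ as $u_f\bd_f$, where $\bd_f$ is the vector of maximal minors of a matrix that computes Iwasawa cohomology. The main conjecture says that $u_f$ is a unit. The key point is the congruence $u_f\equiv u_g\bmod\varpi$. It does not follow from a congruence of zeta elements, since $\bd_f$ is not known to be non-zero modulo $\varpi$. In Section~\ref{sec:det}, we deform by tame characters until the minors have no common factor modulo $\varpi$. This lets us divide an Euler system by the vector of minors, functorially in the coefficient module. In Section~\ref{sec:cong}, we deduce that the elements $u_f$ act integrally on the cohomology of modular curves, compatibly with change of weight modulo $\varpi$. Mod $p$ multiplicity one then forces them all to be congruent. Section~\ref{sec:signed} contains the local theory at $p$, and Section~\ref{sec:inv} the proofs of Theorems~\ref{thmA}--\ref{thmC}.

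Kato's main conjecture was transported along congruences by Kim--Lee--Ponsinet \cite{KLP} in a fixed small weight, and by Nakamura \cite{Nak} in all weights, under a large image hypothesis and the hypothesis $\mu=0$. Nakamura obtains the congruence of zeta elements from the $p$-adic Langlands correspondence (see also Colmez--Wang \cite{CW}). Besides Assumptions~\ref{as:cong} and \ref{as:schur}, he requires $p\ge5$ and excludes certain reducible $\rb|_{G_{\Qp}}$. Where his theorem applies, Theorem~\ref{thmA} also follows from it and Section~\ref{sec:signed}. Following Nakamura, who builds on Fukaya--Kato, we use Kato's classes on the whole cohomology of $Y(N)$, but we do not use $p$-adic Langlands. The hypothesis $\mu=0$ was avoided by Fouquet--Wan \cite{FW} and Fouquet \cite{Fou}, under assumptions that force the Galois image to be large. Castella--Liu--Wan \cite{CLW} prove the main conjecture itself on the central branch for many non-ordinary forms of weight $k<p$ and squarefree level; Theorem~\ref{thmC} carries their result to congruent forms.

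For a single form, the large image hypothesis was recently removed from Kato's divisibility by Xu \cite{Xu}, who credits the method to Fan--Wan and to a manuscript of OpenAI. The choice of auxiliary primes in Lemma~\ref{lem:primes}, by cochains and commutators, is theirs. We add the use of several primes at once to reach codimension two. This is what allows non-normal coefficient rings and torsion coefficients, and hence congruences. For determinantal properties of Euler systems under hypotheses on the image, see Bullach--Burns \cite{BB}.

We do not prove that the $\mu$-invariants vanish, nor the main conjecture itself. Assumption~\ref{as:schur} is needed only in Lemma~\ref{lem:connected}, and we have not been able to remove it.

\subsection{Notation}
Write $\cG_\infty=\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times G_\infty$, where $\Delta$ has order $p-1$. Let $\gamma\in G_\infty$ have cyclotomic character $1+p$. We identify $\Lambda=\cO\lb G_\infty\rbb$ with $\cO\lb X\rbb$ by $\gamma=1+X$. Put $\Omega=\FF\lb X\rbb$ and $\KK=\FF(\!(X)\!)$. The localization $\Lw$ is a discrete valuation ring with residue field $\KK$, and $\Lw\cap\Lambda[1/p]=\Lambda$. A bar denotes reduction modulo $\varpi$. We set $\mu(0)=\infty$, and the characteristic ideal of a non-torsion module is zero. Our statements are insensitive to enlarging $E$, which we do freely.

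The integer $i$ is fixed throughout. Let $\kappa:G_\QQ\to\Lambda^\times$ be the product of $\omega^i$ and the tautological character $G_\QQ\to G_\infty$. We fix a finite set of primes $\Sigma$ containing $p$, the divisors of $N_fN_g$, and at least one odd prime other than $p$. Put $\Sigma_0=\Sigma\setminus\{p\}$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\QQ$ unramified outside $\Sigma\cup\{\infty\}$. We write $G_{\Sigma,n}$ when the primes dividing $n$ are added to $\Sigma$. Frobenius elements are arithmetic.

\section{Review of Kato's zeta elements}\label{sec:kato}

In Sections~\ref{sec:kato}--\ref{sec:cong}, the levels $N_f$ and $N_g$ may be divisible by $p$.

\subsection{Iwasawa cohomology and maximal minors}\label{ss:minors}
Let $A$ be a complete Noetherian local $\cO$-algebra with residue field $\FF$. Let $\cT$ be a representation of $G_\Sigma$, free over $A$, that lifts $\rb\otimes\omega^{-i}$. The complex $R\Gamma(G_\Sigma,\cT)$ is perfect and commutes with derived base change \cite[\S\S3.4, 4.2]{Nek}. The residual representation has cohomology only in degrees $1$ and $2$. As it is odd, the dimensions are $r+1$ and $r$ for some $r\ge0$. Hence there is an $r\times(r+1)$ matrix $\Phi$ over the maximal ideal of $A$, unique up to change of bases, such that
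\begin{equation}\label{eq:complex}
R\Gamma(G_\Sigma,\cT\otimes_AM)\cong\bigl[M^{r+1}\xrightarrow{\ \Phi\ }M^r\bigr]\qquad\text{(in degrees $1$ and $2$)},
\end{equation}
functorially in the finitely generated $A$-module $M$. The maximal minors of $\Phi$, with alternating signs, form a vector
\[
\bd(\cT)\in\ker\Phi=H^1(G_\Sigma,\cT).
\]
It is well defined up to $A^\times$ and commutes with base change. If $r=0$, it is a basis of $H^1(G_\Sigma,\cT)$.

\subsection{The zeta element of a newform}\label{ss:newform}
Let $h$ be a newform of weight $k\ge2$. Let $V_h$ be the representation on which $\Frob_\ell$ has trace $a_\ell(h)$. In the notation of \cite{Kato}, it is $V(h^*)(k-1)$, where $h^*$ is the conjugate form. Suppose that $V_h$ is unramified outside $\Sigma$ with residual representation $\rb$. A stable lattice $T_h$ is then unique up to scaling. Put
\[
\cT_h=T_h\otimes_\cO\Lambda(\kappa^{-1}),\qquad \bT=\rb\otimes_\FF\Omega(\kappa^{-1}),\qquad \bd_h=\bd(\cT_h).
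\]
The cohomology of $\cT_h$ is the $\omega^i$-component of the Iwasawa cohomology of $T_h$ along $\QQ(\mu_{p^\infty})$.

For $v\in\Sigma_0$, let $\mathcal P_v(h,v^{-s})^{-1}$ be the Euler factor of $L(h,s)$, and put
\[
\cE_v(h)=\mathcal P_v\bigl(h,v^{-1}\kappa(\Frob_v)^{-1}\bigr)\in\Lambda,\qquad \be_v(h,\omega^i)=\lambda(\cE_v(h)),\qquad \cE(h)=\prod_{v\in\Sigma_0}\cE_v(h).
\]
We have $\mu(\cE_v(h))=0$, since $\overline{\kappa}(\Frob_v)$ is transcendental over $\FF$. By local duality, $\cE_v(h)$ generates the characteristic ideal of $H^2(\QQ_v,\cT_h)$. Since $\rb$ is absolutely irreducible, global duality shows that $H^2(G_\Sigma,\cT_h)$ surjects onto $\bigoplus_{v\in\Sigma}H^2(\QQ_v,\cT_h)$.

The module $H^2(G_\Sigma,\cT_h)$ is torsion \cite[Theorem~12.4]{Kato}, so $\bd_h\neq0$. Let $\eta_h$ be the greatest common divisor of the entries of $\bd_h$. Then
\begin{equation}\label{eq:eta}
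\Char_\Lambda H^2(G_\Sigma,\cT_h)=(\eta_h),\qquad H^1(G_\Sigma,\cT_h)=\Lambda\cdot\eta_h^{-1}\bd_h .
\end{equation}

Kato \cite[Theorem~12.5]{Kato} constructs a non-zero linear map
\[
\bz(h,-):V_h\longrightarrow H^1(G_\Sigma,\cT_h)[1/p],
\]
characterized by the fact that its dual exponentials are the twisted critical $L$-values of $h$, without the Euler factor at $p$. It factors through the eigenspace $V_h^\epsilon$ of complex conjugation, where $\epsilon=-(-1)^i$. Put $\bz_h=\bz(h,x)$ for a generator $x$ of $T_h^\epsilon$.

\begin{defn}
The \emph{defect} of $h$ is the element $u_h\in\Frac(\Lambda)^\times$, well defined up to $\Lambda^\times$, such that
\begin{equation}\label{eq:defect}
\cE(h)\,\bz_h=u_h\,\bd_h .
\end{equation}
\end{defn}

Kato's module $\mathbf H^2$ has characteristic ideal $(\eta_h/\cE(h))$ on the $\omega^i$-component. By \eqref{eq:eta}, this component of his main conjecture \cite[Conjecture~12.10]{Kato} says that $u_h\in\Lambda^\times$. Call $h$ \emph{exceptional} if it has weight two and is a twist of the Steinberg representation at $p$. Kato's divisibility \cite[Theorem~12.5(3)]{Kato} says that
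\begin{equation}\label{eq:rational}
u_h\in\Lambda[1/p]\qquad\text{if $h$ is not exceptional.}
\end{equation}

\subsection{Zeta elements on modular curves}\label{ss:curves}
Put $N'=\prod_{v\in\Sigma_0}v^{2+\mathrm{sw}_v(\rb)}$, where $\mathrm{sw}_v$ is the Swan conductor. Then $N'\ge9$. Fix a common multiple $N$ of $pN'$, $N_f$ and $N_g$ whose set of prime divisors is $\Sigma$. Let $Y(N)/\QQ$ be the modular curve of full level $N$, and $\mathcal L$ the $p$-adic Tate module of the universal elliptic curve. Put
\[
H_k=H^1_{\text{\'et}}\bigl(Y(N)_{\overline\QQ},\Sym^{k-2}\mathcal L\otimes\cO(1)\bigr)_{\rb}.
\]
The subscript denotes localization at the maximal ideal attached to $\rb$ in the Hecke algebra away from $\Sigma$. Equivalently, it is the largest Galois summand all of whose simple subquotients are $\rb$. The curve is affine and the Galois action on its $H^0$ modulo $\varpi$ is abelian. Hence $H_k$ is free over $\cO$, and $H_k/\varpi$ is the corresponding cohomology group modulo $\varpi$. The group $\GL_2(\ZZ/N\ZZ)$ acts on $H_k$, commuting with $G_\Sigma$. Since $p\mid N$, the sheaf $\mathcal L/p$ is trivialized on $Y(N)$. This gives an isomorphism
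\begin{equation}\label{eq:weights}
H_k/\varpi\cong(H_2/\varpi)\otimes_\FF\Sym^{k-2}(\FF^2),
\end{equation}
equivariant for both groups, where $G_\Sigma$ acts trivially on the last factor.

From now on $k\in\{2,k_f,k_g\}$. The space $H_k[1/p]$ is a sum of representations $V_h$ with $h$ of weight $k$, and we say that these $h$ \emph{occur} in $H_k$. Both $f$ and $g$ occur. The image of $\cO[G_\Sigma]$ in $\End(\bigoplus_kH_k)$ is an order in $\prod_hM_2(E)$ whose only simple module is $\rb$. By lifting matrix units, we can write it as $M_2(\TT)$, where $\TT$ is a local order in $\prod_hE$ with residue field $\FF$. Let $T=\TT^2$ be the resulting representation. By Morita equivalence, $H_k=T\otimes_\TT M_k$ for a $\TT$-module $M_k$, and \eqref{eq:weights} comes from a $\TT$-linear isomorphism
\begin{equation}\label{eq:weightsM}
M_k/\varpi\cong(M_2/\varpi)\otimes_\FF\Sym^{k-2}(\FF^2).
\end{equation}
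Put $A=\TT\lb X\rbb$, $\cT=T\otimes_\cO\Lambda(\kappa^{-1})$ and $\bd=\bd(\cT)$. Fix integers $c,d>1$ that are congruent to $1$ modulo $6N$.

\begin{defn}
Let $M$ be a finitely generated $\TT$-module. An \emph{Euler system with coefficients in $M$} is a family of classes
\[
z_n\in H^1\bigl(G_{\Sigma,n},\cT\otimes_\TT M\otimes_{\Zp}\Zp[(\ZZ/n\ZZ)^\times]\bigr),
\]
indexed by the squarefree $n$ prime to $cdN$, such that the augmentation sends $z_n$ to
\[
\prod_{\ell\mid n}\det\nolimits_A(1-\ell^{-1}\Frob_\ell\mid\cT)\cdot z_1.
\]
Here the Galois group acts on the group ring by the inverse of the tautological character.
\end{defn}

Let $w$ be a monomial of degree $k-2$ in the standard basis of $\ZZ^2$. Let $\delta(w)\in H_k$ be the class of the path from $0$ to $\infty$ with coefficient $w$ \cite[\S4.7]{Kato}. Let
\[
\bz_\Sigma:H_k[1/p]\longrightarrow H^1(G_\Sigma,\cT\otimes_\TT M_k)[1/p]
\]
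be the map that equals $\cE(h)\bz(h,-)$ on every copy of $V_h$. The next proposition collects what we need from Kato's construction.

\begin{proposition}[Kato]\label{prop:kato}
The $\GL_2(\ZZ/N\ZZ)$-translates of the classes $\delta(w)$ generate $H_k$ over $\cO$. For each $w$ there is an Euler system $z(w)$ with coefficients in $M_k$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $z_1(w)=\nu_w\,\bz_\Sigma(\delta(w))$, where $\nu_w\in\Lambda$. The reduction $\overline{\nu}_w\in\Omega$ is non-zero and independent of $k$ and $w$.
\item Under \eqref{eq:weights}, the reductions of $\delta(w)$ and $z_n(w)$ are $\delta(1)\otimes w$ and $z_n(1)\otimes w$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is the theorem of Manin and Ash--Stevens \cite[Theorem~13.6]{Kato}. The classes $z_n(w)$ are defined as in \cite[\S8.4]{Kato}. One takes the Chern classes of the elements ${}_{c,d}z_{Nnp^m,Nnp^m}\in K_2(Y(Nnp^m))$. One multiplies them by $\zeta_{p^m}^{\otimes-1}$ and by $w$, evaluated on the universal basis of $\mathcal L/p^m$. One then pushes forward to $Y(N)\otimes\QQ(\mu_{np^m})$ and passes to the limit over $m$. The Euler system relation is \cite[Propositions~2.3 and~2.4]{Kato}. Modulo $p$, the section $w$ is already defined on $Y(N)$, so (ii) follows from the projection formula.

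Part (i) is the analogue for $Y(N)$ of \cite[Lemma~13.10(2)]{Kato}. Here $\nu_w$ is the image under $\kappa$ of $(c^2-c^a\sigma_c)(d^2-d^b\sigma_d)$, where $\sigma_c,\sigma_d\in\cG_\infty$ have cyclotomic characters $c,d$, and the integers $a,b$ depend on $w$. By \cite[\S4.2, Theorems~4.6, 9.5 and~12.5(1)]{Kato}, the two sides of (i) have the same dual exponentials. These determine a class, because $H^1(G_\Sigma,\cT_h)$ is free of rank one and infinitely many dual exponentials of $\bz_h$ are non-zero \cite[Theorem~13.5]{Kato}. See \cite[\S\S3.1--3.2]{Nak} for an account at level $Y(N)$. Finally, $\overline\nu_w=(1-\overline\kappa(\sigma_c))(1-\overline\kappa(\sigma_d))\ne0$.
\end{proof}

\section{Euler systems and maximal minors}\label{sec:det}

The goal of this section is the following division theorem. It does not use Assumption~\ref{as:schur}.

\begin{theorem}\label{thm:division}
To every Euler system $z$ with coefficients in a finitely generated $\TT$-module $M$, one can attach an element $\theta(z)\in M\otimes_\cO\Lw$ such that
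\[
z_1=\bd\otimes\theta(z)\quad\text{in }H^1(G_\Sigma,\cT\otimes_\TT M)\otimes_\Lambda\Lw,
\]
and such that $\theta(j(z))=j(\theta(z))$ for every $\TT$-linear map $j:M\to M'$.
\end{theorem}

When $M$ is killed by $\varpi$, the displayed equation need not determine $\theta(z)$. The functoriality is therefore an essential part of the statement.

\subsection{Auxiliary primes}
Put $L_1=\QQ(\mu_p,v^{1/p}:v\in\Sigma)$ and $L=L_1(\mu_{p^\infty})$. Let $G_L\subset G_\Sigma$ be the subgroup fixing $L$. Let $U\subset G_\Sigma$ be the open set of $\sigma$ that fix $L_1$ and satisfy $\det(1-\rb(\sigma))\ne0$. We call a prime $\ell\nmid cdN$ \emph{auxiliary} if $\Frob_\ell\in U$.

For such a prime, $\det(1-\ell^{-1}\Frob_\ell\mid\cT)$ is a unit of $A$. Moreover, the cohomology of $\cT$ over $\FF_\ell$ and over $\QQ_\ell$ vanishes. Hence inflation from $G_\Sigma$ to $G_{\Sigma,n}$ is a quasi-isomorphism for $\cT$ and $\bT$ when $n$ is a product of auxiliary primes. Write $H^q_\KK=H^q(G_\Sigma,\bT)\otimes_\Omega\KK$. Cup product with a character $\chi:(\ZZ/\ell\ZZ)^\times\to\FF_p$ thus defines a map $\beta_\chi:H^1_\KK\to H^2_\KK$.

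\begin{lemma}\label{lem:primes}
There is a basis $\beta_1,\dots,\beta_s$ of $\Hom_\KK(H^1_\KK,H^2_\KK)$ with the following property. For every $m\ge1$ there are distinct auxiliary primes $\ell_{1,m},\dots,\ell_{s,m}$ and surjections $\chi_{j,m}:(\ZZ/\ell_{j,m}\ZZ)^\times\to\ZZ/p^m\ZZ$, such that $\beta_{\chi_{j,m}\bmod p}$ tends to $\beta_j$ in the $X$-adic topology as $m\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: the set $U\cap G_L$ is non-empty.} Otherwise every element of $\rb(G_L)$ has the eigenvalue $1$. As $G_L$ is normal, $\rb|_{G_L}$ is semisimple, so it equals $1\oplus\det\rb$ by the Brauer--Nesbitt theorem. Its invariants form a non-zero subrepresentation of $\rb$, so $\rb$ factors through $\Gal(L/\QQ)$. This group is an extension of $\Delta$ by a pro-$p$ group, and its absolutely irreducible representations in characteristic $p$ are characters. This is a contradiction.

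\emph{Step 2: a formula for $\beta_\chi$.} Put $\bT^*=\Hom_\Omega(\bT,\Omega(1))$. For $v\in\Sigma$ we have $H^0(\QQ_v,\bT^*)=0$, since $\overline\kappa$ has infinite order on $G_{\QQ_v}$. So the compactly supported group $H^1_c(G_\Sigma,\bT^*)$ consists of the classes that are locally trivial on $\Sigma$. After tensoring with $\KK$, it is dual to $H^2_\KK$ by Poitou--Tate duality \cite[\S5.4]{Nek}. Let $r'=\dim H^2_\KK$. Choose cocycles $x_0,\dots,x_{r'}$ with values in $\bT$ giving a basis of $H^1_\KK$. Choose locally trivial cocycles $y_1,\dots,y_{r'}$ with values in $\bT^*$ giving a basis of the dual of $H^2_\KK$.

Let $x=x_a$ and $y=y_b$. The class of $x\cup y$ is locally trivial, and $H^2(G_\Sigma,\mu_p)$ injects into the sum of the local Brauer groups. Hence $x\cup y=\partial e$ for a continuous cochain $e=e_{ab}:G_\Sigma\to\Omega(1)$.

Let $\ell$ be auxiliary. For $v\in\Sigma\cup\{\ell\}$, write $y|_{G_{\QQ_v}}=\partial y_v$ with $y_v\in\bT^*$. Then $e_v=e+x\cup y_v$ is a cocycle on $G_{\QQ_v}$. Up to sign, the class $x\cup y\in H^2_c(G_{\Sigma,\ell},\Omega(1))$ is the boundary of $(e_v)_v$. Therefore
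\[
\langle\beta_\chi(x),y\rangle=\pm\sum_{v\in\Sigma\cup\{\ell\}}\inv_v(\chi\cup e_v).
\]
Each $v\in\Sigma$ is a $p$-th power modulo $\ell$, so $\chi$ vanishes on $G_{\QQ_v}$. Only $v=\ell$ contributes. There $e_\ell$ is an unramified homomorphism, and $y_\ell=(\sigma-1)^{-1}y(\sigma)$ with $\sigma=\Frob_\ell$. Fix a generator of $\mu_p$, and define a continuous matrix-valued function on $U$ by
\[
B(\sigma)_{ab}=e_{ab}(\sigma)+\bigl\langle x_a(\sigma),\sigma(\sigma-1)^{-1}y_b(\sigma)\bigr\rangle\in\Omega .
\]
If $\chi\ne0$, it is ramified at $\ell$, so the matrix of $\beta_\chi$ is an $\FF_p^\times$-multiple of $B(\Frob_\ell)$. After rescaling $\chi$, it equals $B(\Frob_\ell)$.

\emph{Step 3: the matrices $B(\sigma)$ with $\sigma\in U\cap G_L$ span all matrices over $\KK$.} Put $H=G_L\cap\ker\rb$, $W=\bT\otimes\KK$ and $W^*=\bT^*\otimes\KK$. The group $H$ acts trivially on $W$ and $W^*$. The image of $\ker\rb\cap G_{L_1}$ in $G_\Sigma/H$ is central and infinite. A non-trivial element $\gamma'$ of it acts on $W$ and $W^*$ by the scalars $\overline\kappa(\gamma')^{-1}$ and $\overline\kappa(\gamma')$. These scalars differ from each other and from $1$. So the absolutely irreducible representations $W$ and $W^*$ are not isomorphic. Also, $H^1(G_\Sigma/H,\bT)$ and $H^1(G_\Sigma/H,\bT^*)$ are $\Omega$-torsion. Hence the restrictions of the $x_a$ to $H$ are linearly independent over $\KK$, and so are those of the $y_b$.

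The $\KK$-span of the vectors $\bigl((x_a(\tau))_a,(y_b(\tau))_b\bigr)$, for $\tau\in H$, is a $G_\Sigma$-submodule of $W^{r'+1}\oplus(W^*)^{r'}$. A proper submodule would lie in the kernel of a non-zero equivariant map to $W$ or $W^*$. This would give a linear relation among the $x_a|_H$ or among the $y_b|_H$. So the span is the whole space.

Take $\sigma\in U\cap G_L$ and $\tau,\tau'\in H$. All $x_a$ and $y_b$ vanish on the commutator $[\tau,\tau']$. The equation $\partial e_{ab}=x_a\cup y_b$ gives
\[
B(\sigma[\tau,\tau'])_{ab}-B(\sigma)_{ab}=e_{ab}([\tau,\tau'])=\langle x_a(\tau'),y_b(\tau)\rangle-\langle x_a(\tau),y_b(\tau')\rangle .
\]
By bilinearity, the span of these differences contains the matrix $(\langle x'_a,y'_b\rangle)_{ab}$ for all vectors $x'_a\in W$ and $y'_b\in W^*$. This proves the claim.

To conclude, choose $\sigma_1,\dots,\sigma_s\in U\cap G_L$ such that the $B(\sigma_j)$ form a basis. By Chebotarev's theorem, there are distinct auxiliary primes $\ell_{j,m}\equiv1\bmod p^m$ with Frobenius elements tending to $\sigma_j$. Normalize $\chi_{j,m}$ modulo $p$ as in Step 2.
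\end{proof}

\subsection{Proof of Theorem~\ref{thm:division}}
Fix the data of Lemma~\ref{lem:primes} and a non-principal ultrafilter on the positive integers. Put
\[
n_m=\prod_j\ell_{j,m},\qquad S=A\lb t_1,\dots,t_s\rbb,\qquad S_m=S/\bigl((1+t_j)^{p^m}-1:1\le j\le s\bigr).
\]
Let $\cT_m$ be the twist of $\cT\otimes_AS_m$ by the character $\prod_j(1+t_j)^{-\chi_{j,m}}$. As in \S\ref{ss:minors}, $R\Gamma(G_{\Sigma,n_m},\cT_m)$ is represented by an $r\times(r+1)$ matrix $\Phi_m$ over $S_m$. At $t=0$ it gives a minimal complex that is quasi-isomorphic, hence isomorphic, to the one given by $\Phi$. After a change of bases, we may assume that $\Phi_m|_{t=0}=\Phi$, compatibly with inflation.

Let $z$ be an Euler system with coefficients in $M$. Push $z_{n_m}$ forward along the $\chi_{j,m}$ and divide it by the Euler factors at the primes dividing $n_m$, which are units. We obtain
\[
z^{(m)}\in(M\otimes_\TT S_m)^{r+1},\qquad \Phi_mz^{(m)}=0,\qquad z^{(m)}|_{t=0}=z_1 .
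\]
Lift $\Phi_m$ and $z^{(m)}$ to $S$, and take limits along the ultrafilter, using compactness. The ideals defining $S_m$ tend to zero, so the limits $\Phi_\infty$ and $z_\infty$ do not depend on the lifts. They satisfy
\[
\Phi_\infty z_\infty=0,\qquad \Phi_\infty|_{t=0}=\Phi,\qquad z_\infty|_{t=0}=z_1,
\]
and $z_\infty$ is functorial in $M$. Let $\bd_\infty=(d_0,\dots,d_r)$ be the vector of signed maximal minors of $\Phi_\infty$, and let $I$ be the ideal that they generate.

Let $\fP\subset S$ be the prime generated by the $t_j$ and the maximal ideal of $\TT$. The map $\TT\to S_\fP$ is flat and local. Its closed fibre $R=\FF\lb X,t\rbb_{(t)}$ is a regular local $\KK$-algebra, with residue field $\KK$ and parameters $t_1,\dots,t_s$.

Modulo the maximal ideal of $\TT$, the coefficient of $t_j$ in $\Phi_m$ induces the connecting map $H^1_\KK\to H^2_\KK$ of the first order twist in the direction $t_j$. Up to a fixed sign, this is $\beta_{\chi_{j,m}\bmod p}$. Hence row and column operations over $R$ transform $\Phi_\infty$ into the direct sum of an identity matrix and an $r'\times(r'+1)$ matrix
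\[
\Psi\equiv\pm\sum_jt_j\beta_j\pmod{(t)^2}.
\]
Suppose that $r'>0$. Since the $\beta_j$ form a basis, the entries of $\Psi$ form a regular system of parameters of $R$. Two different maximal minors of $\Psi$ then have coprime initial forms, so they form a regular sequence in $R$. Lift them to $a,b\in IS_\fP$. By \cite[Corollary to Theorem~22.5]{Mat}, the sequence $a,b$ is regular in $S_\fP$ and the successive quotients are flat over $\TT$. Put $\mathcal M=M\otimes_\TT S_\fP$. It follows that $a$ is injective on $\mathcal M$ and $b$ is injective on $\mathcal M/a\mathcal M$. If $r'=0$, then $IS_\fP=S_\fP$, and the same holds with $a=b=1$.

Write $z_\infty=(\zeta_0,\dots,\zeta_r)$, $a=\sum a_jd_j$ and $b=\sum b_jd_j$. Put $\zeta'=\sum a_j\zeta_j$ and $\zeta''=\sum b_j\zeta_j$. Cramer's rule gives $d_j\zeta_l=d_l\zeta_j$. Hence $a\zeta_l=d_l\zeta'$ and $a\zeta''=b\zeta'$. The second equation shows that $\zeta'=a\theta_\infty$ for some $\theta_\infty\in\mathcal M$. The first then gives
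\[
z_\infty=\bd_\infty\otimes\theta_\infty .
\]
As $a$ is injective on $\mathcal M$, this equation determines $\theta_\infty$, which is therefore functorial in $M$. Finally, $S_\fP/(t)=\TT\otimes_\cO\Lw$, and we take $\theta(z)=\theta_\infty|_{t=0}$. \qed

\section{Congruence between zeta elements}\label{sec:cong}

Fix a generator $x$ of the free $\TT$-module $T^\epsilon$. For every newform $h$ occurring in some $H_k$, we take for $T_h$, for the generator of $T_h^\epsilon$, and for $\bd_h$ the specializations of $T$, $x$ and $\bd$. This pins down $u_h$. All the $\bd_h$ now have the same reduction $\overline\bd\in H^1(G_\Sigma,\bT)$. Put
\[
u=(u_h)_h\in\TT\otimes_\cO\Frac(\Lambda).
\]

\begin{proposition}\label{prop:operator}
The operator $u$ preserves $M_k\otimes_\cO\Lw$. Under \eqref{eq:weightsM}, its action on $M_k\otimes_\cO\KK$ corresponds to $u\otimes1$.
\end{proposition}

\begin{proof}
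Define a surjection $\pr:H_k\to M_k$ by writing the $\epsilon$-component of $\delta\in H_k$ as $x\otimes\pr(\delta)$. By \eqref{eq:defect}, we have $\bz_\Sigma(\delta)=\bd\otimes u\pr(\delta)$. Let $\alpha\in\GL_2(\ZZ/N\ZZ)$. Proposition~\ref{prop:kato}(i) gives
\[
\alpha z_1(w)=\bd\otimes\nu_wu\pr(\alpha\delta(w)).
\]
Every $\bd_h$ is non-zero, so $m\mapsto\bd\otimes m$ is injective on $M_k\otimes\Frac(\Lambda)$. By Theorem~\ref{thm:division},
\begin{equation}\label{eq:theta}
u\pr(\alpha\delta(w))=\nu_w^{-1}\theta(\alpha z(w))\in M_k\otimes\Lw .
\end{equation}
The elements $\pr(\alpha\delta(w))$ generate $M_k$, which proves the first assertion.

By Proposition~\ref{prop:kato}(ii), the image of $\alpha z(w)$ under $M_k\to M_k/\varpi$ is also the image of $\alpha z(1)$ under the map $M_2\to M_k/\varpi$, $m\mapsto m\otimes\alpha w$. We apply the functoriality of $\theta$ to both maps. Since $\overline\nu_w=\overline\nu_1\ne0$, equation \eqref{eq:theta} gives
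\[
u\bigl(\pr(\alpha\delta(1))\otimes\alpha w\bigr)=\bigl(u\pr(\alpha\delta(1))\bigr)\otimes\alpha w\quad\text{in }M_k\otimes\KK .
\]
The elements $\pr(\alpha\delta(1))\otimes\alpha w$ span this space, so the second assertion follows.
\end{proof}

Let $\cA$ be a set of newforms occurring in $H_2$. Let $e_\cA$ be the projector of $H_2[1/p]$ onto the sum of the $V_h$-isotypic components with $h\in\cA$.

\begin{lemma}\label{lem:connected}
Suppose that Assumption~\ref{as:schur} holds. If $e_\cA$ preserves $H_2$, then $e_\cA$ is $0$ or $1$.
\end{lemma}

\begin{proof}
Let $P$ be a subgroup of $\GL_2(\ZZ/N\ZZ)$ that acts freely on $Y(N)$. Since $\rb$ does not occur in $H^0$, the Hochschild--Serre spectral sequence identifies $H_2^P$ and $(H_2/\varpi)^P$ with the $\rb$-parts of $H^1$ of $Y(N)/P$, with coefficients $\cO(1)$ and $\FF(1)$. In particular, $(H_2/\varpi)^P=H_2^P/\varpi$.

\emph{Step 1: lowering the level at $p$.} Suppose that $\cA$ is non-empty. Take for $P$ a Sylow $p$-subgroup of the factor of $\GL_2(\ZZ/N\ZZ)$ at $p$. It has a non-zero fixed vector in $e_\cA H_2/\varpi$, so $e_\cA H_2^P\ne0$. Thus the local component at $p$ of some $h\in\cA$ has a vector fixed by the pro-$p$ Iwahori subgroup. It is therefore a subquotient of a tamely ramified principal series. So for some $a\in\ZZ/(p-1)\ZZ$, the newform $h_0$ attached to $h\otimes\omega^{-a}$ has level not divisible by $p^2$. Let $\omega^b$, with $0\le b\le p-2$, be the $p$-part of its character. If $b\ne0$, we may \emph{swap} $(a,b)$ for $(a+b,p-1-b)$. This replaces the slope $\ord_p(a_p(h_0))$ by one minus itself.

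\emph{Step 2: we can arrange that $a$, $b$ and $a_p(h_0)\bmod\varpi$ depend only on $\rb$.} We use the known description of $h_0$ at $p$, given by \cite[Theorems~2.5 and~2.6]{Edi} and \cite[Theorem~1.4]{Sav}. There are two possibilities. Either $h_0$ is ordinary, possibly after a swap, and $T_{h_0}$ has an unramified quotient of rank one on which $\Frob_p$ acts by $a_p(h_0)$ modulo $\varpi$. Or $a_p(h_0)\equiv0\bmod\varpi$, the residual representation is irreducible at $p$, and inertia acts on it by $\omega_2^{b+1}\oplus\omega_2^{p(b+1)}$. Here $\omega_2$ is a fundamental character of level two. In the second case, if $b=0$, then the level of $h_0$ is prime to $p$.

Suppose that $\rb|_{G_{\Qp}}$ is irreducible. Its restriction to inertia determines the pair of exponents
\[
(p+1)a+(b+1)\quad\text{and}\quad(p+1)(a+b)+(p-b)\pmod{p^2-1}.
\]
Since $1\le b+1\le p-1$, this determines $(a,b)$, up to a swap when $b\ne0$.

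Suppose that $\rb|_{G_{\Qp}}$ is reducible. By Assumption~\ref{as:schur}, it is a non-split extension of distinct characters. We choose $h_0$ ordinary. The unique quotient character of $\rb|_{G_{\Qp}}$ determines $a$ and $a_p(h_0)\bmod\varpi$, and then $\det\rb$ determines $b$.

\emph{Step 3: multiplicity one.} Suppose that $e_\cA\ne0,1$. The projector $1-e_\cA$ also preserves $H_2$. So we obtain forms $h\in\cA$ and $h'\notin\cA$ with the same data as in Step 2. The field of constants of $Y(N)$ contains $\mu_p$. Hence $H_2\otimes\omega^{-a}$ is isomorphic, as a Galois module, to the analogue of $H_2$ for $\rb\otimes\omega^{-a}$. We may therefore assume that $a=0$.

Put $N''=N'$ if $\rb|_{G_{\Qp}}$ is irreducible and $b=0$, and $N''=pN'$ otherwise. Remove the Euler factors at $\Sigma_0$ from $h$ and $h'$, and take ordinary $p$-stabilizations where necessary. For $v\in\Sigma_0$, we have $\ord_v(N_h)+\deg\mathcal P_v(h,\cdot)=2+\mathrm{sw}_v(\rb)$, and likewise for $h'$. So we obtain two normalized eigenforms of level $N''$. They define the same maximal ideal $\mathfrak n$ of the full Hecke algebra over $\cO$.

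Let $J$ be the localization of $T_pJ_1(N'')\otimes\cO$ at $\mathfrak n$. Mod $p$ multiplicity one states that
\[
\dim_\FF J/\mathfrak nJ=2 .
\]
This is \cite[Theorem~2.1]{Wil} if $p\nmid N''$, or if $\mathfrak n$ is ordinary with distinct local characters. In the remaining case, $\rb$ is ramified at $p$, and $\mathfrak n$ comes from a normalized mod $p$ eigenform of level $N'$ and weight $b+2\le p$ \cite[Theorem~4.5]{Edi}. The statement is then \cite[Theorem~9.2]{Edi}; see also Buzzard's appendix to \cite{RS}.

The $\rb$-part of $T_pJ_1(N'')\otimes\cO$ is the space of invariants in $H_2$ of a subgroup acting freely on $Y(N)$, so it is preserved by $e_\cA$. All Hecke operators commute with the Galois action, and hence with $e_\cA$. Therefore $J=e_\cA J\oplus(1-e_\cA)J$ as a Hecke and Galois module. Both summands are non-zero, because of $h$ and $h'$. By Nakayama's lemma, each contributes a copy of $\rb$ to $J/\mathfrak nJ$. This contradicts multiplicity one.
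\end{proof}

\begin{theorem}\label{thm:cong}
Suppose that Assumptions~\ref{as:cong} and \ref{as:schur} hold. Then $u_f$ and $u_g$ lie in $\Lw$, and $\overline u_f=\overline u_g$. The classes $\bz_f$ and $\bz_g$ are integral, and
\[
\overline{\cE(f)\bz_f}=\overline{\cE(g)\bz_g}\quad\text{in }H^1(G_\Sigma,\bT).
\]
\end{theorem}

\begin{proof}
The eigenvalues of $u$ on $M_k\otimes\Frac(\Lambda)$ are the $u_h$ with $h$ occurring in $H_k$. By Proposition~\ref{prop:operator}, they lie in $\Lw$, and the set of their reductions is the same for $k$ as for $2$. Let $\overline u_0$ belong to this set. Let $\cA$ be the set of $h$ occurring in $H_2$ with $\overline u_h=\overline u_0$. As $h$ runs over the forms occurring in $H_2$, the monic polynomials $\prod_{h\in\cA}(Y-u_h)$ and $\prod_{h\notin\cA}(Y-u_h)$ are coprime modulo $\varpi$. Hence $e_\cA$ is a polynomial in $u$ with coefficients in $\Lw$. It therefore preserves
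\[
(M_2\otimes\Lw)\cap M_2[1/p]=M_2,
\]
and so it preserves $H_2$. By Lemma~\ref{lem:connected}, $e_\cA=1$. Thus $\overline u_f=\overline u_0=\overline u_g$.

The module $H^1(G_\Sigma,\cT_f)$ is free, and $\cE(f)$ is a unit of $\Lw$. By \eqref{eq:defect}, the coordinate of $\bz_f$ lies in $\Lw\cap\Lambda[1/p]=\Lambda$. The same holds for $g$. Both reductions in the statement equal $\overline u_0\overline\bd$ in $H^1_\KK$, and $H^1(G_\Sigma,\bT)$ is torsion-free by \eqref{eq:complex}.
\end{proof}

\begin{corollary}\label{cor:kato}
Suppose in addition that neither $f$ nor $g$ is exceptional. Then $u_f$ and $u_g$ lie in $\Lambda$ and are congruent modulo $\varpi\Lambda$. In particular, the $\omega^i$-components of Kato's main conjecture for $f$ and for $g$ are equivalent.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:cong} with \eqref{eq:rational}. An element of $\Lambda$ is a unit exactly when its reduction is a unit of $\Omega$.
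\end{proof}

\section{Signed $p$-adic $L$-functions in arbitrary weight}\label{sec:signed}

From now on $p\nmid N_fN_g$. Everything said about $f$ in this section applies equally to $g$.

\subsection{Wach modules and Coleman maps}
Let $\vp$ and $\cG_\infty$ act on $\cO\lb\pi\rbb$ by $\vp(1+\pi)=(1+\pi)^p$ and $\sigma(1+\pi)=(1+\pi)^{\chi_{\mathrm{cyc}}(\sigma)}$. Let $\DD(T_f)$ be the $(\vp,\cG_\infty)$-module of $T_f|_{G_{\Qp}}$, and let $\psi$ be the usual left inverse of $\vp$. The Wach module $\NN_f\subset\DD(T_f)$ is free of rank two over $\cO\lb\pi\rbb$ and spans $\DD(T_f)$. The group $\cG_\infty$ acts trivially on $\NN_f/\pi\NN_f$, and $\NN_f$ is contained in the span $\vp^*\NN_f$ of $\vp(\NN_f)$ \cite{Ber04}. The reduction $\overline\NN_f$ is an $\FF\lb\pi\rbb$-lattice in $\bD=\DD(\rb)$. The space $\bD$ is the same for $f$ and $g$, but in general the lattices are not.

By Deligne's theorem, neither $1$ nor $p^{k_f-1}$ is a root of the Hecke polynomial of $f$ at $p$. So no character of $\cG_\infty$ is a quotient of $V_f|_{G_{\Qp}}$. It follows that $H^2(\Qp,\cT_f)$ is finite and that
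\[
H^1(\Qp,\cT_f)=e_{\omega^i}\DD(T_f)^{\psi=1}=e_{\omega^i}\NN_f^{\psi=1},
\]
where $e_{\omega^i}\in\cO[\Delta]$ is the idempotent of $\omega^i$. The first equality is Fontaine's isomorphism \cite[\S II.1]{CC}, which is functorial and also holds for $\rb$. The second is \cite[Theorem~A.3]{Ber03}.

We have $(\vp^*\NN_f)^{\psi=0}=\bigoplus_{a=1}^{p-1}(1+\pi)^a\vp(\NN_f)$, and $\Delta$ permutes the summands simply transitively. Hence there is a unique map $\cC_f:H^1(\Qp,\cT_f)\to\NN_f$ such that
\[
(1-\vp)y=e_{\omega^i}\bigl((1+\pi)\vp(\cC_f(y))\bigr).
\]
It is $\Lambda$-linear for the twisted action $\gamma*n=(1+\pi)\gamma(n)$. The same formula defines a map $\overline\cC:H^1(\Qp,\bT)\to\bD$. This map depends only on $\rb$, and $\overline{\cC_f(y)}=\overline\cC(\overline y)$.

\begin{lemma}\label{lem:twisted}
Let $\mathcal N$ be a finite free $\FF\lb\pi\rbb$-module with a continuous semilinear action of $\cG_\infty$ that is trivial modulo $\pi$. For the twisted action, $X$ induces multiplication by $\pi$ from $\pi^m\mathcal N/\pi^{m+1}\mathcal N$ to $\pi^{m+1}\mathcal N/\pi^{m+2}\mathcal N$. Consequently, every $\cO\lb\pi\rbb$-basis of $\NN_f$ is also a $\Lambda$-basis for the twisted action.
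\end{lemma}

\begin{proof}
On the $m$-th graded piece, $\gamma$ acts trivially and $\Delta$ acts by $\omega^m$. So $\gamma-1$ induces a $\Delta$-equivariant map from this piece to the next. That map is zero, since $\omega\ne1$. The first claim now follows from $X*n=\pi\gamma(n)+(\gamma-1)n$. Thus every $\FF\lb\pi\rbb$-basis of $\overline\NN_f$ is an $\Omega$-basis. As $\NN_f$ is $\varpi$-adically complete and $\cO$-torsion-free, the second claim follows.
\end{proof}

Given a basis $n_1,n_2$ of $\NN_f$, we may therefore write
\begin{equation}\label{eq:coleman}
\cC_f(y)=\col_1(y)*n_1+\col_2(y)*n_2 .
\end{equation}
The maps $\col_1,\col_2:H^1(\Qp,\cT_f)\to\Lambda$ are the Coleman maps of \cite[\S3]{LLZ}. Their values on $\bz_f$ decompose the unbounded $p$-adic $L$-functions of $f$ through a logarithmic matrix. We omit localization at $p$ from the notation.

\subsection{Signs and the local term at $p$}
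Assume that $\FF\supset\FF_{p^2}$. By Fontaine's equivalence over $\QQ_{p^2}$, the signs $\natural$ of the introduction correspond to the $\FF(\!(\pi)\!)$-lines $D_\natural\subset\bD$ that are stable under $\vp^2$ and $\cG_\infty$. For non-zero $n\in\bD/D_\natural$, write $\vp^2(n)=c_nn$ and put
\[
v_\natural(n)=\frac{\ord_\pi(c_n)}{p^2-1}.
\]
Then $v_\natural(an)=\ord_\pi(a)+v_\natural(n)$ for $a\in\FF(\!(\pi)\!)^\times$. We view $v_\natural$ as a function on $\bD$, with value $\infty$ on $D_\natural$.

\begin{defn}\label{def:signed}
Choose a basis $n_1,n_2$ of $\NN_f$ with $\overline n_2\in D_\natural$. Such a basis exists because $\overline\NN_f\cap D_\natural$ is saturated in $\overline\NN_f$. Define
\[
\col_f^\natural=\col_1,\qquad L_p(f,\natural,\omega^i)=\col^\natural_f(\bz_f),\qquad \be_p^\natural(f)=v_\natural(\overline n_1)=\min_{n\in\overline\NN_f}v_\natural(n).
\]
\end{defn}

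Our results hold for every such choice of basis. The number $\be_p^\natural(f)$ depends neither on the basis nor on $i$. The images of $\overline\NN_f$ and $\overline\NN_g$ in $\bD/D_\natural$ differ by a power of $\pi$, and $\Delta$ acts trivially on both modulo $\pi$. Hence
\begin{equation}\label{eq:multiple}
\be_p^\natural(f)-\be_p^\natural(g)\in(p-1)\ZZ .
\end{equation}

\begin{proposition}\label{prop:local}
For every $y\in H^1(\Qp,\cT_f)$, we have
\[
\ord_X\overline{\col_f^\natural(y)}+\be_p^\natural(f)=v_\natural\bigl(\overline\cC(\overline y)\bigr).
\]
Furthermore, $\col_f^\natural$ is non-zero modulo $\varpi$.
\end{proposition}

\begin{proof}
The line $D_\natural$ is stable under the twisted action. So \eqref{eq:coleman} gives $\overline\cC(\overline y)=\overline{\col_f^\natural(y)}*\overline n_1$ in $\bD/D_\natural$. Apply Lemma~\ref{lem:twisted} to the image $\FF\lb\pi\rbb\overline n_1$ of $\overline\NN_f$. It shows that if $a\in\Omega$ has order $m$, then $a*\overline n_1$ generates $\pi^m\FF\lb\pi\rbb\overline n_1$. This proves the formula.

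The module $H^1(\Qp,\cT_f)/\varpi$ has $\Omega$-rank at least two and injects into $H^1(\Qp,\bT)$. The kernel of $\overline\cC$ lies in $\bD^{\vp=1}$, which is finite. So the image of $\cC_f$ in $\overline\NN_f\cong\Omega^2$ has rank two, and neither coordinate vanishes on it.
\end{proof}

We now compute the local term for forms of large slope.

\begin{proposition}\label{prop:explicit}
Suppose that $\rb|_{G_{\Qp}}$ is irreducible and $\ord_p(a_p(f))>\lfloor(k_f-2)/(p-1)\rfloor$. Then $\NN_f$ has a basis such that
\begin{equation}\label{eq:antidiagonal}
\vp(\overline n_1)\in\FF\lb\pi\rbb^\times\,\overline n_2,\qquad \vp(\overline n_2)\in\pi^{-(p-1)(k_f-1)}\FF\lb\pi\rbb^\times\,\overline n_1 .
\end{equation}
For any such basis, $\col_1$ and $\col_2$ are Coleman maps for the two signs. If we call these signs $\sharp$ and $\flat$ respectively, then \eqref{eq:explicit} holds.
\end{proposition}

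\begin{proof}
The lattice $T_f|_{G_{\Qp}}$ is unique up to scaling. Berger--Li--Zhu \cite[\S\S3--4]{BLZ} construct a basis of its Wach module in which, after an unramified twist, $\vp$ has matrix
\[
q^{1-k_f}\begin{pmatrix}0&-1\\ q^{k_f-1}&y\end{pmatrix},\qquad q=\vp(\pi)/\pi,\quad y\in\varpi\cO\lb\pi\rbb .
\]
Since $\overline q=\pi^{p-1}$, this basis satisfies \eqref{eq:antidiagonal}.

Now take any basis satisfying \eqref{eq:antidiagonal}. The lines spanned by $\overline n_1$ and $\overline n_2$ are stable under $\vp^2$. We show that they are stable under $\cG_\infty$. After rescaling, $\overline n_2=\vp(\overline n_1)$ and $\vp^2(\overline n_1)=c_0\overline n_1$, where $\ord_\pi(c_0)=-(p-1)(k_f-1)$. Let $\sigma\in\cG_\infty$. Then $\sigma(c_0)/c_0\equiv1\bmod\pi$, so there is $a\in1+\pi\FF\lb\pi\rbb$ with $\vp^2(a)/a=\sigma(c_0)/c_0$. The $\sigma$-semilinear map $\sigma'$ given by $\sigma'(\overline n_1)=a\overline n_1$ and $\sigma'(\overline n_2)=\vp(a)\overline n_2$ commutes with $\vp$.

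Thus $\sigma^{-1}\sigma'$ is a linear automorphism of the $\vp$-module $\bD$, that is, an automorphism of the restriction of $\rb$ to $G_{\Qp(\mu_{p^\infty})}$. Its order is a power of $p$, as it is trivial on $\overline\NN_f/\pi$. On the other hand, this restriction is semisimple. It is not scalar, because $\cG_\infty$ is procyclic and $\rb(G_{\Qp})$ is not abelian. So its automorphism group has order prime to $p$, and $\sigma=\sigma'$.

Both lines are therefore signs. Finally, $\vp^2$ multiplies $\overline n_1$ by $c_0$ and $\overline n_2$ by $\vp(c_0)$, which gives \eqref{eq:explicit}.
\end{proof}

\begin{remark}
For $k_f<p$, the basis used in \cite{CL} satisfies \eqref{eq:antidiagonal}. Our functions are normalized by Kato's periods, and those of \cite{CL} by cohomological periods. In that range, the two normalizations differ by a unit, by the integral comparison theorem of Faltings--Jordan \cite{FJ}. Our proofs do not use this comparison.
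\end{remark}

\section{Iwasawa invariants and the main conjecture}\label{sec:inv}

We now prove Theorems~\ref{thmA}--\ref{thmC}, under Assumptions~\ref{as:cong} and \ref{as:schur}. If $v\nmid pN_fN_g$, then $\cE_v(f)\equiv\cE_v(g)\bmod\varpi$. So the sums defining $\be^\natural(f,\omega^i)$ and $\be^\natural(g,\omega^i)$ may be taken over $\Sigma_0$ without changing their difference, and we do so.

\subsection{Analytic side}
Let $\mu(f,\omega^i)^\natural_\an$ and $\lambda(f,\omega^i)^\natural_\an$ be the Iwasawa invariants of $L_p(f,\natural,\omega^i)$.

\begin{theorem}[Theorem~\ref{thmA}]\label{thm:analytic}
The functions $L_p(f,\natural,\omega^i)$ and $L_p(g,\natural,\omega^i)$ lie in $\Lambda$. If one of them has $\mu$-invariant zero, then so does the other, and
\[
\lambda(f,\omega^i)^\natural_\an+\be^\natural(f,\omega^i)=\lambda(g,\omega^i)^\natural_\an+\be^\natural(g,\omega^i).
\]
\end{theorem}

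\begin{proof}
Integrality follows from Theorem~\ref{thm:cong}. For $h\in\{f,g\}$, Proposition~\ref{prop:local} applied to $\cE(h)\bz_h$ gives
\[
\ord_X\overline{L_p(h,\natural,\omega^i)}+\be^\natural(h,\omega^i)=v_\natural\Bigl(\overline\cC\bigl(\overline{\cE(h)\bz_h}\bigr)\Bigr).
\]
By Theorem~\ref{thm:cong}, the right-hand side is the same for $f$ and $g$. The order on the left is finite exactly when the $\mu$-invariant is zero, and it is then the $\lambda$-invariant.
\end{proof}

\begin{corollary}\label{cor:explicit}
Suppose that $f$ and $g$ both satisfy the hypotheses of Proposition~\ref{prop:explicit}. Put $\be=\sum_{v\mid N_fN_g}(\be_v(g,\omega^i)-\be_v(f,\omega^i))$, and write $\lambda_f^\natural$ for $\lambda(f,\omega^i)^\natural_\an$. If $k_f\equiv k_g\bmod p^2-1$, then
\[
\lambda_f^\sharp=\lambda_g^\sharp+\frac{k_f-k_g}{p+1}+\be,\qquad \lambda_f^\flat=\lambda_g^\flat+\frac{p(k_f-k_g)}{p+1}+\be .
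\]
Otherwise,
\[
\lambda_f^\sharp=\lambda_g^\flat+\frac{(k_f-1)-p(k_g-1)}{p+1}+\be,\qquad \lambda_f^\flat=\lambda_g^\sharp+\frac{p(k_f-1)-(k_g-1)}{p+1}+\be .
\]
Each formula holds as soon as one of the two functions in it has $\mu$-invariant zero.
\end{corollary}

\begin{proof}
It remains only to match the labels. By \eqref{eq:explicit} and \eqref{eq:multiple}, we have $k_f\equiv k_g\bmod p^2-1$ if the labels of $f$ and $g$ agree, and $k_f-1\equiv p(k_g-1)\bmod p^2-1$ if they are exchanged. If both congruences held, then $p+1$ would divide $k_g-1$. But $\rb|_{G_{\Qp}}$ is an unramified twist of the representation induced from $\omega_2^{k_g-1}$ \cite{BLZ}, so it would be reducible.
\end{proof}

\subsection{Algebraic side}
Let $\cT_f^\vee$ be the Pontryagin dual of $\cT_f$. The signed Selmer group consists of the classes in $H^1(G_\Sigma,\cT_f^\vee(1))$ that vanish locally at every $v\in\Sigma_0$ and are orthogonal to $\ker\col_f^\natural$ at $p$. Its Pontryagin dual is $\cX^\natural(f)^{\omega^i}$. When this module is torsion, we write $\mu(f,\omega^i)^\natural_\alg$ and $\lambda(f,\omega^i)^\natural_\alg$ for its invariants. Recall that $\xi_{f,\natural}$ generates the characteristic ideal of the cokernel of $\col_f^\natural$. By Proposition~\ref{prop:local}, $\mu(\xi_{f,\natural})=0$.

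\begin{conj}[signed main conjecture]\label{conj}
We have $\Char_\Lambda\cX^\natural(f)^{\omega^i}=\bigl(L_p(f,\natural,\omega^i)/\xi_{f,\natural}\bigr)$.
\end{conj}

\begin{lemma}\label{lem:char}
We have $\xi_{f,\natural}\,\cE(f)\cdot\Char_\Lambda\cX^\natural(f)^{\omega^i}=\bigl(\col_f^\natural(\bd_f)\bigr)$.
\end{lemma}

\begin{proof}
Poitou--Tate duality gives an exact sequence
\[
H^1(G_\Sigma,\cT_f)\to\operatorname{Im}\col_f^\natural\to\cX^\natural(f)^{\omega^i}\to H^2(G_\Sigma,\cT_f)\to\bigoplus_{v\in\Sigma}H^2(\QQ_v,\cT_f)\to0 .
\]
By \eqref{eq:eta}, the characteristic ideal of the cokernel of the first map is generated by $\col_f^\natural(\bd_f)/(\eta_f\xi_{f,\natural})$. This includes the case where the first map is zero. Since $H^2(\Qp,\cT_f)$ is finite, the kernel of the localization map on $H^2$ has characteristic ideal $(\eta_f/\cE(f))$. Multiplying the two gives the lemma.
\end{proof}

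\begin{theorem}[Theorem~\ref{thmB}]\label{thm:algebraic}
If one of $\cX^\natural(f)^{\omega^i}$ and $\cX^\natural(g)^{\omega^i}$ is torsion with $\mu$-invariant zero, then so is the other, and
\[
\lambda(f,\omega^i)^\natural_\alg+\lambda(\xi_{f,\natural})+\be^\natural(f,\omega^i)=\lambda(g,\omega^i)^\natural_\alg+\lambda(\xi_{g,\natural})+\be^\natural(g,\omega^i).
\]
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:char} with Proposition~\ref{prop:local}, applied to $\bd_f$ and $\bd_g$. Each module is torsion with $\mu$-invariant zero exactly when $v_\natural(\overline\cC(\overline\bd))$ is finite. In that case, both sides of the formula equal this number.
\end{proof}

\begin{theorem}[Theorem~\ref{thmC}]\label{thm:IMC}
The ideal $\Char_\Lambda\cX^\natural(f)^{\omega^i}$ contains $L_p(f,\natural,\omega^i)/\xi_{f,\natural}$. Suppose that $L_p(f,\natural,\omega^i)$ and $L_p(g,\natural',\omega^i)$ are non-zero. Then Conjecture~\ref{conj} for $(f,\natural)$ is equivalent to Conjecture~\ref{conj} for $(g,\natural')$. Furthermore,
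\[
\mu(f,\omega^i)^\natural_\an=\mu(f,\omega^i)^\natural_\alg\quad\Longleftrightarrow\quad\mu(g,\omega^i)^{\natural'}_\an=\mu(g,\omega^i)^{\natural'}_\alg .
\]
\end{theorem}

\begin{proof}
Apply $\col_f^\natural$ to \eqref{eq:defect} and use Lemma~\ref{lem:char}. This gives
\[
\bigl(L_p(f,\natural,\omega^i)/\xi_{f,\natural}\bigr)=u_f\cdot\Char_\Lambda\cX^\natural(f)^{\omega^i},
\]
and similarly for $(g,\natural')$. Neither form is exceptional, since $p\nmid N_fN_g$. By Corollary~\ref{cor:kato}, $u_f\in\Lambda$, which proves the inclusion.

If $L_p(f,\natural,\omega^i)\ne0$, then $\cX^\natural(f)^{\omega^i}$ is torsion. Conjecture~\ref{conj} is then equivalent to $\overline u_f\in\Omega^\times$, and the equality of $\mu$-invariants is equivalent to $\overline u_f\ne0$. The same holds for $g$, and $\overline u_f=\overline u_g$ by Theorem~\ref{thm:cong}.
\end{proof}

\begin{thebibliography}{EPW06}

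\bibitem[Ber03]{Ber03} L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Vol. (2003), 99--129.

\bibitem[Ber04]{Ber04} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004), 1473--1498.

\bibitem[BLZ04]{BLZ} L.~Berger, H.~Li and H.~J.~Zhu, \emph{Construction of some families of $2$-dimensional crystalline representations}, Math. Ann. \textbf{329} (2004), 365--377.

\bibitem[BB25]{BB} D.~Bullach and D.~Burns, \emph{On Euler systems and Nekov\'a\v{r}--Selmer complexes}, preprint, 2025.

\bibitem[CLW26]{CLW} F.~Castella, Z.~Liu and X.~Wan, \emph{Kato's main conjecture for nonordinary modular forms}, arXiv:2608.29470.

\bibitem[CC99]{CC} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. \textbf{12} (1999), 241--268.

\bibitem[CW21]{CW} P.~Colmez and S.~Wang, \emph{Une factorisation de la cohomologie compl\'et\'ee et du syst\`eme de Beilinson--Kato}, arXiv:2104.09200.

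\bibitem[CL25]{CL} R.~Corpuz and A.~Lei, \emph{Congruences of $p$-adic $L$-functions of modular forms at non-ordinary primes}, arXiv:2508.09733.

\bibitem[Edi92]{Edi} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem[EPW06]{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. \textbf{163} (2006), 523--580.

\bibitem[FJ95]{FJ} G.~Faltings and B.~W.~Jordan, \emph{Crystalline cohomology and $\GL(2,\QQ)$}, Israel J. Math. \textbf{90} (1995), 1--66.

\bibitem[Fou25]{Fou} O.~Fouquet, \emph{The Equivariant Tamagawa Number Conjectures for modular motives with coefficients in Hecke algebra}, arXiv:2501.07105.

\bibitem[FW21]{FW} O.~Fouquet and X.~Wan, \emph{The Iwasawa Main Conjecture for universal families of modular motives}, arXiv:2107.13726.

\bibitem[GL23]{GL} R.~Gajek-Leonard, \emph{Iwasawa invariants of modular forms with $a_p=0$}, arXiv:2302.05748.

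\bibitem[GLL26]{GLL} R.~Gajek-Leonard and A.~Lei, \emph{A canonical construction of signed $p$-adic $L$-functions for non-ordinary modular forms of weight $\le p+1$}, arXiv:2608.10911.

\bibitem[GV00]{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000), 17--63.

\bibitem[HL19]{HL} J.~Hatley and A.~Lei, \emph{Arithmetic properties of signed Selmer groups at non-ordinary primes}, Ann. Inst. Fourier \textbf{69} (2019), 1259--1294.

\bibitem[Kat04]{Kato} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004), 117--290.

\bibitem[Kim09]{Kim} B.~D.~Kim, \emph{The Iwasawa invariants of the plus/minus Selmer groups}, Asian J. Math. \textbf{13} (2009), 181--190.

\bibitem[KLP19]{KLP} C.-H.~Kim, J.~Lee and G.~Ponsinet, \emph{On the Iwasawa invariants of Kato's zeta elements for modular forms}, arXiv:1909.01764.

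\bibitem[Kob03]{Kob} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003), 1--36.

\bibitem[LLZ10]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and Iwasawa theory for modular forms}, Asian J. Math. \textbf{14} (2010), 475--528.

\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Nak23]{Nak} K.~Nakamura, \emph{Zeta morphisms for rank two universal deformations}, Invent. Math. \textbf{234} (2023), 171--290; arXiv:2006.13647.

\bibitem[Nek06]{Nek} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[Pol03]{Pol} R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003), 523--558.

\bibitem[RS01]{RS} K.~Ribet and W.~Stein, \emph{Lectures on Serre's conjectures}, with appendices by B.~Conrad and K.~Buzzard, IAS/Park City Math. Ser. \textbf{9} (2001), 143--232.

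\bibitem[Sav05]{Sav} D.~Savitt, \emph{On a conjecture of Conrad, Diamond, and Taylor}, Duke Math. J. \textbf{128} (2005), 141--197.

\bibitem[Spr12]{Spr} F.~Sprung, \emph{Iwasawa theory for elliptic curves at supersingular primes: a pair of main conjectures}, J. Number Theory \textbf{132} (2012), 1483--1506.

\bibitem[Wil95]{Wil} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\bibitem[Xu26]{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}

\end{document}
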